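\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Interlacement percolation from the capacity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Teixeira's two principal theorems on random interlacements on transient weighted graphs. The only property of the model that we use is that a finite set $K$ is vacant at level $u$ with probability $\exp(-u\capa(K))$. The positivity of the critical value $u_*$ on $\G\times\Z$ follows from one second moment computation, with no renormalization and no planar duality. It holds under the isoperimetric inequality $IS_d$ for any $d>4$, where the original theorem assumes $IS_6$. The Harris-FKG inequality follows from subadditivity in $u$, with no appeal to another correlation inequality. We also recover in a few lines the description of the vacant cluster on a tree.
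\end{abstract}

\section{Introduction}

Random interlacements were defined on $\Z^d$ by Sznitman \cite{Sz10}, and on general transient weighted graphs by Teixeira \cite{Te}. They are built from a Poisson cloud of doubly infinite trajectories, and the existing proofs of their basic percolation properties mostly work with this cloud. In this article we work only with the law of the set that it leaves vacant.

Let $\G$ be a connected graph with countable vertex set $V$. Its edges carry weights $a_{x,y}=a_{y,x}>0$, with $a_{x,y}=0$ for all other pairs, and we suppose that $\mu_x=\sum_y a_{x,y}$ is finite. When the walk with transition probabilities $a_{x,y}/\mu_x$ is transient, the vacant set $\V^u$ at level $u\geqslant0$ is the random subset of $V$ whose law is determined by
\begin{equation}\label{eq:law}
\PP[K\subset\V^u]=\exp(-u\capa(K)),\quad\text{for all finite }K\subset V.
\end{equation}
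We write $Q^u$ for the law of its indicator function on $\{0,1\}^V$, $\eta(u,x)$ for the probability that $x$ lies in an infinite component of $\V^u$, and $u_*=\inf\{u\geqslant0;\ \eta(u,x)=0\}$.

Two of the percolation results of \cite{Te} have substantial proofs. The longer one concerns the product $\G\times\Z$, in which the edges in the $\Z$ direction have weight one. Say that $\G$ satisfies $IS_d$ if, for some $\kappa>0$,
\begin{equation}\label{eq:IS}
\Big(\sum_{x\in A}\mu_x\Big)^{1-1/d}\leqslant\kappa\sum_{x\in A,\,y\notin A}a_{x,y},\quad\text{for all finite }A\subset V.
\end{equation}
Our main purpose is to prove, see Corollary~\ref{cor:main}, that
\begin{equation}\label{eq:main}
\begin{array}{c}
\text{$u_*>0$ on $\G\times\Z$, if $\G$ has bounded degree, has weights bounded}\\
\text{above and away from zero, and satisfies $IS_d$ for some $d>4$.}
\end{array}
\end{equation}
The case $d=6$ is Theorem~4.2 of \cite{Te}. The proof given there adapts a renormalization scheme from \cite{Sz10} to a half-plane inside $\G\times\Z$, and concludes by planar duality. Sznitman \cite{Sz12} later used decoupling inequalities to treat products whose base satisfies two-sided sub-Gaussian estimates. The simplest earlier proof of $u_*>0$ that we know of is due to R\'ath \cite{Ra} and is written for $\Z^d$, $d\geqslant3$. It removes the sprinkling used in \cite{SS,Sz12}, but is still a multi-scale argument in a plane, based on embeddings of dyadic trees, a large deviation bound for the trajectories, and duality. None of these ingredients appears below.

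The other result is Theorem~3.1 of \cite{Te}, which we reprove as Theorem~\ref{th:fkg}:
\begin{equation}\label{eq:fkg}
\int fg\,dQ^u\geqslant\int f\,dQ^u\int g\,dQ^u,\quad\text{for increasing }f,g\in L^2(Q^u).
\end{equation}
Collin \cite{Co} recently observed that this is a special case of the FKG inequality for Poisson processes \cite[Section~20.3]{LP}. That deduction is immediate, but it leaves the work to the general theorem. Our proof is self-contained and starts from (\ref{eq:law}), a route that is left open in the introduction of \cite{Te}.

\vspace{3mm}

Here is an outline of the two arguments, and of where their ideas come from.

For (\ref{eq:main}), we run a random walk on $\G$ and use the $\Z$ coordinate as its clock. This produces a random directed path in $\G\times\Z$. We then count the vacant paths of this kind, each divided by its probability of being vacant. By (\ref{eq:law}), the second moment of this count is an exponential moment of $\capa(\gamma)+\capa(\gamma')-\capa(\gamma\cup\gamma')$, for two independent paths. A directed path has at most two points at each height, and this lets us control the moment with a uniform bound on the transition probabilities of $\G$. That classical bound, which \cite{Te} also uses, is the only substantial result we quote.

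Second moments over random directed paths are standard in independent percolation. They go back to an argument of Kesten reported in \cite{CD}, see also \cite{BPP}. There the exponent counts the intersections of the two paths, whereas here it is a difference of capacities. We are not aware of an earlier use of this method for the positivity of $u_*$. The exponential moment is bounded by Khas'minskii's argument \cite{Kh}.

For (\ref{eq:fkg}), we consider the worst possible failure of the inequality on a finite set. This quantity is subadditive in $u$ and is $O(u^2)$ near zero, so it vanishes. The underlying principle is known: see Harris \cite{Ha} for monotone Markov processes, and Resnick \cite{Re} for the association of max-infinitely divisible laws. So is the passage from finite to infinite sets, see \cite{Li,LSY}. We include complete proofs of both steps.

\vspace{3mm}

Section~\ref{sec:def} fixes the notation and proves an inequality for capacities. Sections~\ref{sec:fkg} and \ref{sec:pos}, which are independent of each other, prove (\ref{eq:fkg}) and (\ref{eq:main}). Section~\ref{sec:trees} rederives the description of the vacant cluster on a tree. We do not revisit the construction of the Poisson cloud, which we do not need, or the finiteness of $u_*$ on non-amenable graphs, which in \cite{Te} is already a short union bound.

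\section{Definition of the model}\label{sec:def}

Let $P_x$ be the law of the walk $(X_n)_{n\geqslant0}$ started at $x$ on a transient weighted graph. For a finite set $A$, put
\[
h_A(x)=P_x[X_n\in A\text{ for some }n\geqslant0],\qquad
e_A(x)=1_A(x)\,\mu_x\,P_x[X_n\notin A\text{ for all }n\geqslant1].
\]
The capacity of $A$ is $\capa(A)=\sum_x e_A(x)$.

We recall a classical identity. The Green function $G(y,x)=\sum_nP_y[X_n=x]/\mu_x$ is symmetric, and decomposing at the last visit to $A$ gives $h_A(y)=\sum_xG(y,x)e_A(x)$. Hence $\sum_y e_K(y)h_A(y)=\sum_x e_A(x)h_K(x)$ for finite $A$ and $K$. In particular,
\begin{equation}\label{eq:sweep}
\capa(A)=\sum_{y\in K}e_K(y)\,h_A(y),\quad\text{if }A\subset K.
\end{equation}

\begin{lemma}\label{lem:cap}
For finite sets $A$ and $B$, let $S(A,B)=\sum_{z\in A}\mu_z\,h_B(z)$. Then
\[
\capa(A)+\capa(B)-\capa(A\cup B)\leqslant S(A,B)+S(B,A).
\]
\end{lemma}

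\begin{proof}
By (\ref{eq:sweep}) with $K=A\cup B$, the left-hand side is $\sum_{z\in K}e_K(z)\big(h_A(z)+h_B(z)-1\big)$. The bracket equals $h_B(z)$ on $A$ and $h_A(z)$ on $B$, and $e_K(z)\leqslant\mu_z$.
\end{proof}

\begin{remark}
The existence of $Q^u$ also follows from (\ref{eq:sweep}), in a standard way. From each $y\in K$, start an independent Poisson$(ue_K(y))$ number of independent walks. They all miss a given $A\subset K$ with probability $\exp(-u\capa(A))$. These probabilities determine the law of the unvisited part of $K$, so the laws are consistent as $K$ varies, and Kolmogorov's theorem applies. \hfill$\square$
\end{remark}

\section{The Harris-FKG inequality}\label{sec:fkg}

We give $\{0,1\}^V$ the coordinatewise order. By (\ref{eq:law}),
\begin{equation}\label{eq:semigroup}
\text{if $\xi$ and $\xi'$ are independent with laws $Q^u$ and $Q^v$, then $\xi\xi'$ has law $Q^{u+v}$,}
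\end{equation}
where the product is taken site by site. We write $\Cov_u$ for the covariance under $Q^u$.

\begin{theorem}\label{th:fkg}
On any transient weighted graph and for any $u\geqslant0$, increasing functions $f,g\in L^2(Q^u)$ satisfy $\Cov_u(f,g)\geqslant0$.
\end{theorem}

\begin{proof}
Fix a finite set $K$. Let $\mathcal F$ be the class of increasing functions with values in $[0,1]$ that depend only on the sites of $K$, and define
\[
\delta(u)=\sup_{f,g\in\mathcal F}\big(-\Cov_u(f,g)\big)\in[0,1].
\]
Take $f,g\in\mathcal F$ and $\xi,\xi'$ as in (\ref{eq:semigroup}). For fixed $\xi'$, the function $\xi\mapsto f(\xi\xi')$ belongs to $\mathcal F$. So does the function $\xi'\mapsto E[f(\xi\xi')\,|\,\xi']$, and the same is true for $g$. Therefore
\[
\begin{split}
\Cov_{u+v}(f,g)&=E\big[\Cov\big(f(\xi\xi'),g(\xi\xi')\,\big|\,\xi'\big)\big]
+\Cov\big(E[f(\xi\xi')\,|\,\xi'],E[g(\xi\xi')\,|\,\xi']\big)\\
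&\geqslant-\delta(u)-\delta(v),
\end{split}
\]
so that $\delta$ is subadditive. Next, let $\mathbf 1$ be the configuration in which every site is vacant. The functions $\tilde f=f(\mathbf1)-f$ and $\tilde g=g(\mathbf1)-g$ take values in $[0,1]$ and vanish when $K$ is vacant. By (\ref{eq:law}),
\[
-\Cov_u(f,g)=-\Cov_u(\tilde f,\tilde g)\leqslant\int\tilde f\,dQ^u\int\tilde g\,dQ^u\leqslant\big(u\capa(K)\big)^2.
\]
Thus $\delta(u)\leqslant n\,\delta(u/n)\leqslant(u\capa(K))^2/n$ for every $n$, and $\delta(u)=0$. In particular, increasing events that depend on finitely many sites are positively correlated.

Now let $A$ be any increasing event, and let $\varepsilon>0$. Choose a compact set $C\subset A$ with $Q^u[A\setminus C]<\varepsilon$, and finite sets $K_n\uparrow V$. The event
\[
C_n=\{\xi;\ \text{there is $\zeta\in C$ with $\zeta\leqslant\xi$ on $K_n$}\}
\]
is increasing and depends only on the sites of $K_n$, and $C_n\supset C_{n+1}\supset C$. If $\xi$ lies in every $C_n$, then by compactness $\xi\geqslant\zeta$ for some $\zeta\in C$, so $\xi\in A$. Hence $Q^u[A\,\triangle\,C_n]<2\varepsilon$ for large $n$. It follows that any two increasing events are positively correlated. Hoeffding's identity for square integrable functions,
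\[
\Cov_u(f,g)=\iint\Cov_u\big(1_{\{f>s\}},1_{\{g>t\}}\big)\,ds\,dt,
\]
completes the proof.
\end{proof}

\section{Positivity of $u_*$ on $\G\times\Z$}\label{sec:pos}

In this section the base $\G$ is a connected weighted graph with $\sup_x\mu_x\leqslant M<\infty$. The symbols $h$, $\capa$, $S$, $\V^u$ and $\eta$ refer to $\G\times\Z$, where the total weight at each vertex is at most $M+2$. We call $V\times\{k\}$ the \emph{layer} at height $k$.

On $V$ we use the symmetric Markov kernel
\[
p(x,y)=a_{x,y}/M\ \text{ for }y\neq x,\qquad p(x,x)=1-\mu_x/M,
\]
and we set
\begin{equation}\label{eq:R}
\rho_n=\sup_{x,y\in V}p^n(x,y),\qquad R=\sum_{n\geqslant0}(n+1)\rho_n,\qquad L=\frac{4(M+2)^2}{M}\,R.
\end{equation}

\begin{theorem}\label{th:pos}
If $R<\infty$, then $\G\times\Z$ is transient, and
\[
\eta(u,z)\geqslant1-2Lu,\quad\text{for all $u\geqslant0$ and $z\in V\times\Z$.}
\]
In particular, $u_*\geqslant1/(2L)>0$.
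\end{theorem}

We first bound the probability of hitting a set that is thin in every layer.

\begin{lemma}\label{lem:hit}
Suppose that the finite set $B\subset V\times\Z$ has at most two points in each layer. Then, for $x\in V$, $k\in\Z$ and $i\geqslant0$,
\[
\sum_{y\in V}p^i(x,y)\,h_B(y,k)\leqslant\frac{2(M+2)}{M}\sum_{l\geqslant i}\rho_l.
\]
\end{lemma}

\begin{proof}
Consider the following chain on $V\times\Z$. At each time, with probability $\theta=M/(M+2)$ its first coordinate makes a $p$-step, and otherwise its height makes a symmetric $\pm1$ step. It crosses each adjacent edge with probability equal to the weight of that edge divided by $M+2$. It is therefore the walk on $\G\times\Z$ with pauses inserted, and has the same hitting probabilities.

Start the chain at height $k$, with first coordinate distributed as $p^i(x,\cdot)$. Let $N_t$ be the number of $p$-steps among its first $t$ steps. Given the whole sequence of heights, $N_t$ is determined and the first coordinate at time $t$ has law $p^{i+N_t}(x,\cdot)$. So the chain is in $B$ at time $t$ with conditional probability at most $2\rho_{i+N_t}$. Since $N_t$ stays at each value for an expected time $1/\theta$, the expected number of visits to $B$ is at most $(2/\theta)\sum_{l\geqslant i}\rho_l$.
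\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pos}]
Transience follows from the last line of the previous proof, with $i=0$ and $B$ a single point. We may assume that $z=(o,0)$ and $2Lu<1$. Fix $n\geqslant1$, let $(Y_j)$ be a Markov chain with kernel $p$ started at $o$, and put
\[
\gamma=\big\{(Y_j,j),\ (Y_j,j+1);\ 0\leqslant j\leqslant n\big\}.
\]
This set is connected, contains $z$, has more than $n$ points, and has at most two points in each layer. We write $E$ for the expectation over $\gamma$ and an independent copy $\gamma'$, and $\EE$ for the expectation over $\V^u$. Define a function of $\V^u$ by
\[
Z=E\big[e^{u\capa(\gamma)}\,1_{\{\gamma\subset\V^u\}}\big].
\]
By (\ref{eq:law}), we have $\EE[Z]=1$ and
\begin{equation}\label{eq:second}
\begin{split}
\EE[Z^2]&=E\big[e^{u(\capa(\gamma)+\capa(\gamma')-\capa(\gamma\cup\gamma'))}\big]\\
&\leqslant E\big[e^{uS(\gamma,\gamma')}e^{uS(\gamma',\gamma)}\big]\leqslant E\big[e^{2uS(\gamma,\gamma')}\big].
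\end{split}
\end{equation}
Here we used Lemma~\ref{lem:cap}, and then the Cauchy-Schwarz inequality and symmetry.

Condition on $\gamma'=B$ and set
\[
f_j(y)=(M+2)\big(h_B(y,j)+h_B(y,j+1)\big),\qquad T_m=\sum_{j=m}^nf_j(Y_j),
\]
so that $S(\gamma,B)\leqslant T_0$. Let $E_{m,x}$ refer to the chain $Y$ started from $x$ at time $m\leqslant n$. Lemma~\ref{lem:hit}, with $i=j-m$, gives
\begin{equation}\label{eq:first}
E_{m,x}[T_m]\leqslant\frac{4(M+2)^2}{M}\sum_{i\geqslant0}\sum_{l\geqslant i}\rho_l=L.
\end{equation}
Let $\Phi=\sup_{m\leqslant n,\,x\in V}E_{m,x}[e^{2uT_m}]$, which is finite because $f_j\leqslant2(M+2)$. With $T_{n+1}=0$, the inequality $e^s-e^t\leqslant(s-t)e^s$ yields
\[
e^{2uT_m}-1=\sum_{j=m}^n\big(e^{2uT_j}-e^{2uT_{j+1}}\big)\leqslant2u\sum_{j=m}^nf_j(Y_j)\,e^{2uT_j}.
\]
Take expectations, apply the Markov property at time $j$ to the $j$th term, and use (\ref{eq:first}). This gives $\Phi-1\leqslant2uL\Phi$, that is, $\Phi\leqslant(1-2Lu)^{-1}$, whatever the value of $B$.

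By (\ref{eq:second}), $\EE[Z^2]\leqslant(1-2Lu)^{-1}$, and so
\[
\PP[Z>0]\geqslant\EE[Z]^2/\EE[Z^2]\geqslant1-2Lu.
\]
When $Z>0$, the vacant cluster of $z$ has more than $n$ points. Letting $n\to\infty$ proves the theorem.
\end{proof}

To deduce (\ref{eq:main}), we use Varopoulos' theorem \cite{Va}, in the form given in \cite[14.3 and 14.5(a)]{Wo}. It states that if $p$ is an irreducible symmetric Markov kernel on a countable set, $2<d<\infty$, and
\begin{equation}\label{eq:ISp}
|A|^{1-1/d}\leqslant\kappa'\sum_{x\in A,\,y\notin A}p(x,y)
\end{equation}
for some $\kappa'$ and all finite $A$, then $\sup_{x,y}p^n(x,y)=O(n^{-d/2})$.

\begin{corollary}\label{cor:main}
Suppose that $\G$ has bounded degree, has weights bounded above and away from zero, and satisfies $IS_d$ for some $d>4$, for instance $IS_6$. Then $u_*>0$ on $\G\times\Z$.
\end{corollary}

\begin{proof}
Take $M=2\sup_x\mu_x<\infty$. Since $\inf_x\mu_x>0$, (\ref{eq:IS}) implies (\ref{eq:ISp}), and we may take $d$ finite. Hence $\rho_n=O(n^{-d/2})$. As $d>4$, the sum $R$ is finite, and Theorem~\ref{th:pos} applies.
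\end{proof}

\begin{remark}
Theorem~\ref{th:pos} needs no lower bound on the weights, and it shows that $1-\eta(u,z)=O(u)$ uniformly in $z$. On the other hand, $R$ is finite for $\G=\Z^d$ only when $d\geqslant5$, so the argument does not replace \cite{SS,Ra} on low-dimensional lattices. Unlike the planar proofs, it also does not place the infinite cluster inside a half-plane. \hfill$\square$
\end{remark}

\section{Trees}\label{sec:trees}

The identification of the vacant cluster in Theorem~5.1 of \cite{Te} can also be read off from (\ref{eq:law}), because on a tree the capacity of a connected set is a sum over its sites. Let $|z|$ denote the distance from $z$ to a fixed vertex $x$, and put
\[
f_x(z)=\mu_z\,P_z\big[|X_n|>|z|\text{ for all }n\geqslant1\big]\,P_z\big[|X_n|\geqslant|z|\text{ for all }n\geqslant0\big].
\]

\begin{theorem}
On a transient weighted tree, the cluster of $x$ in $\V^u$ has the law of the open cluster of $x$ in the independent site percolation where $z$ is open with probability $e^{-uf_x(z)}$.
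\end{theorem}

\begin{proof}
Let $A$ be finite and connected with $x\in A$. Let $z\notin A$ be adjacent to $A$, and set $K=A\cup\{z\}$. Then $A$ contains the parent of $z$ and none of its descendants, so (\ref{eq:sweep}) gives
\[
\capa(K)-\capa(A)=e_K(z)\big(1-h_A(z)\big)=f_x(z).
\]
Since $\capa(\{x\})=f_x(x)$, induction shows that $\capa(A)=\sum_{z\in A}f_x(z)$. By (\ref{eq:law}), the two clusters contain each such $A$ with the same probability. These events are closed under intersection and generate the $\sigma$-algebra of the cluster, so the two laws agree.
\end{proof}

\end{document}
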